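# Robust Submodular Summaries under Group Removals: Tight Bounds via Capped Thresholding

Claude

*Autonomous unpublished manuscript*

## Abstract

We study summaries for maximizing a monotone submodular function under a cardinality constraint $k$ when up to $m$ *groups* of elements are later removed. A group may hold everything contributed by one user, machine or category, and its size is unbounded. For single-element removals, constant approximation factors are known. We show that for groups, the best factor achievable with a summary of size $\mathrm{poly}(k,m)$ and polynomially many value queries is

$$\tilde\Theta\big(\min\{\sqrt k,\ m^{1/3}\}\big).$$

The upper bound comes from a deterministic one-pass algorithm that withstands an adaptive adversary. The lower bound holds for randomized offline algorithms against an oblivious adversary. More generally, a factor $\alpha$ costs $\exp\big(\tilde\Theta(\min\{k/\alpha^2,m/\alpha^3\})\big)$, up to polynomial factors. When $m\ge k^{5/2}$, the $\sqrt k$ barrier persists under unlimited computation. Even for coverage functions, every polynomial-size summary can lose a polynomial factor.

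## 1 Introduction

A robust summary is a small subset of a dataset from which a good solution can still be built after part of the data is withdrawn. Mitrović, Bogunovic, Norouzi-Fard, Tarnawski and Cevher [1] computed such a summary for monotone submodular maximization in one pass. It has $\tilde O(k+m)$ elements and retains a constant fraction of the optimum after any $m$ elements are removed. Later work improved the fraction and the size [3–6], always measuring a removal by its number of elements.

Many of the removals that motivate this theory are large. A user who closes an account withdraws all of their posts. A failed machine takes its whole shard with it. In one experiment of [1], a viewer asks for a single genre, which removes 59% of the movies. The summary did well there, although the removal was far outside its guarantee.

Each of these removals is large but consists of few units. We ask whether a summary can pay for the number of removed *groups*, regardless of their sizes. With $m$ groups removed, can $\mathrm{poly}(k,m)$ elements still give a constant factor? If not, what can they give?

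**Contributions.** We show that a constant factor is impossible, and we determine the right factor up to logarithms. The table gives approximation factors for summaries of size $\mathrm{poly}(k,m)$. Tildes hide powers of $\log(km)$.

| Setting | Upper bound | Lower bound |
|---|---|---|
| Polynomially many queries | $O(\min\{k^{1/2},m^{1/3}\})$ | $\tilde\Omega(\min\{k^{1/2},m^{1/3}\})$ |
| Unlimited computation | same | $\tilde\Omega(\min\{k^{1/2},m^{1/5}\})$ |
| Coverage functions, unlimited computation | same | $m^{\Omega(1)}$ for suitable $k\le m$ |

Our algorithm, Capped-T, makes one pass. For each guess of the optimum it stores $O(mk/\alpha)$ elements, where $\alpha$ is its approximation factor, and this size is optimal.

The bounds extend to the whole trade-off between cost and quality. Let $D=\min\{k/\alpha^2,m/\alpha^3\}$. For $\alpha\ge51$, a factor $\alpha$ is achievable with $(2km)^{O(1+D)}$ memory and time per element. Conversely, it requires $2^{\Omega(D)}/O(\alpha)$ queries on instances only polynomially larger than the summary. In particular, a constant factor has cost exponential in $\min\{k,m\}$.

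The algorithm limits how much any group may contribute to a shared solution, and gives separate storage to the $O(m)$ groups that reach the limit. If $\rho$ of these groups survive, the shared solution loses a factor $O(m/\rho)$ and the separate storage loses $O(\sqrt\rho)$. The two losses meet at $\rho=m^{2/3}$. The lower bound forces both losses at once.

## 2 Problem Statement

Let $f:2^V\to\mathbb R_{\ge0}$ be monotone and submodular with $f(\emptyset)=0$, and let $n=|V|$. Write $f(e\mid X)=f(X\cup\{e\})-f(X)$. The function is given by a value oracle. The ground set $V$ is partitioned into groups, and every element carries the name of its group. Neither the number of groups nor their sizes are restricted.

Fix integers $k,m\ge1$. A *removal* is a union $E$ of at most $m$ groups. The other groups, and their elements, *survive*. Let

$$\mathrm{OPT}_E=\max\{f(Z): Z\subseteq V\setminus E,\ |Z|\le k\}.$$

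In the *streaming stage*, an algorithm reads $V$ in arbitrary order and keeps a summary $S\subseteq V$. In the *query stage*, it is given $E$ and returns $Z\subseteq S\setminus E$ with $|Z|\le k$. It has *factor* $\alpha$ if $\mathbb E[f(Z)]\ge \mathrm{OPT}_E/\alpha$ for every removal $E$. When all groups are singletons, this is the problem of [1].

Memory is counted in stored elements. Our algorithm queries only stored elements and the arriving element. It is deterministic, so $E$ may depend on $S$. Our lower bounds allow random access to $V$ in the first stage and unlimited computation in the second.

**Related work.** For single-element removals, [1] retains asymptotically a $0.149$ fraction of the optimum. The fraction $1/2-\varepsilon$ is achieved in [2] with $\tilde O(mk)$ elements, and in [3] with $\tilde O(k+m)$ elements against an oblivious adversary. Offline, $0.514$ is achievable in polynomial time and $2/3$ in exponential time [4]. Matroid constraints are treated in [5, 6]. Applied to group removals, all these methods need memory that grows with the group sizes.

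Large removals have been studied when elements expire in arrival order [7], and when deletions appear in a stream that is read several times [8, 9]. To our knowledge, the group model has not been studied.

The closest earlier tool is the *composable core-set*, which summarizes each group separately. It gives a factor $O(\sqrt k)$ [11], with storage for every group. Indyk, Mahabadi, Mahdian and Mirrokni [10] proved a nearly matching lower bound. Their proof relies on each group being summarized without seeing the others, so it does not apply to our problem.

We borrow several ideas.

- Thresholding and parallel guesses come from Sieve-Streaming [12], as in [1].
- Equalizing the damage that each removal can cause is in the spirit of the importance sampling of [6].
- Hiding one useful set per group among look-alikes follows [10].
- Concealing a low-value subset from a value oracle follows Svitkina and Fleischer [13].
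- Building one submodular function with exponentially many low-value subsets adapts Balcan and Harvey [14].

## 3 A Two-Stage Procedure for Group Removals

Capped-T takes a parameter $\beta\ge1$ and a guess $v>0$ with $v\le\mathrm{OPT}_E<2v$. Section 4.1 removes the need for the guess. The algorithm works with the monotone submodular function $\bar f=\min\{f,v\}$ and sets

$$T=8m,\qquad \tau=\frac{v}{16k},\qquad \kappa=\Big\lceil \frac k\beta\Big\rceil,\qquad d=\Big\lceil\min\Big\{\frac k{\beta^2},\frac m{\beta^3}\Big\}\Big\rceil .$$

The *shared part* of the summary consists of sets $X_1,\dots,X_T$, which may overlap. The total gain of an element is

$$\Delta(e)=\sum_{i=1}^T\bar f(e\mid X_i),$$

always evaluated on the current sets. When an element enters some $X_i$, its marginal gain is added to the *credit* $c_g$ of its group $g$. Only nonzero credits are stored. Once $c_g\ge v$, the group is *heavy* and contributes nothing more to the shared part.

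The rest of the summary consists of *cores*. There is one core $Y_Q$ for each set $Q$ of at most $d$ heavy groups. It holds at most $\kappa$ elements, all from the groups in $Q$.

**Algorithm 1: Capped-T**

```
X_1, ..., X_T ← ∅;   H ← ∅;   Y_∅ ← ∅;   all credits ← 0
for each element e of the stream, with group g:
    if g ∉ H and Δ(e) ≥ 2Tτ:
        while c_g < v and Δ(e) ≥ Tτ:
            choose i maximizing f̄(e | X_i)
            c_g ← c_g + f̄(e | X_i);   X_i ← X_i ∪ {e}
        if c_g ≥ v:                              // g becomes heavy
            for each Q ⊆ H with |Q| < d:   Y_{Q∪{g}} ← Y_Q
            H ← H ∪ {g}
    if g ∈ H:                                    // e is "forwarded"
        for each Q ⊆ H with g ∈ Q and |Q| ≤ d:
            if |Y_Q| < κ and f̄(e | Y_Q) ≥ τ:   Y_Q ← Y_Q ∪ {e}
return S = the union of all sets X_i and Y_Q
```

**Algorithm 2: Query stage.** Given $E$, run the greedy algorithm for $f$ on $S\setminus E$ with budget $k$.

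Greedy obtains at least a $1-1/e$ fraction of the best value of $k$ elements in its input [15].

## 4 Theoretical Bounds

We first state the guarantee for a correct guess.

**Theorem 4.1.** *Capped-T makes one pass and stores at most*

$$16k+8m+\lceil k/\beta\rceil\,(22m/d)^d$$

*elements. Its time per element is polynomial in this bound. For every removal $E$ with $v\le \mathrm{OPT}_E<2v$, Algorithm 2 returns a set of value at least $\mathrm{OPT}_E/(51\beta)$.*

*In particular, $\beta=\min\{\sqrt k,m^{1/3}\}$ gives $d=1$ and memory $O(mk/\beta)$.*

The last memory bound is optimal up to a constant. Take $m+1$ groups of $k$ elements with $f(Z)=|Z|$, and remove all groups but a random one. Then factor $\alpha$ requires $(m+1)k/\alpha$ stored elements.

**Proof sketch.** The cap on credits limits both the number of heavy groups and the damage from a removal.

**Lemma 4.2.** *Every credit is less than $2v$, and at most $T$ groups are heavy. The shared part contains at most $16k+T$ distinct elements.*

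Fix $E$ and an optimal set $O\subseteq V\setminus E$, so that $\bar f(O)=v$. Let $O_2$ consist of the forwarded elements of $O$, and let $O_1=O\setminus O_2$. Let $C$ be the total final credit of the surviving groups, and put

$$\mathrm{val}=\max\{\bar f(Z): Z\subseteq S\setminus E,\ |Z|\le k\}.$$

The shared part accounts for $O_1$. It also provides a solution whenever $C$ is large.

**Lemma 4.3.** *We have (a) $\mathrm{val}\ge\min\{C/T,\ v/16\}$, and (b) $\bar f(O_1)\le C/T+3v/8$.*

The cores account for $O_2$. Either a surviving core is full and hence valuable, or a few small cores together capture $O_2$.

**Lemma 4.4.** *Suppose $O_2$ meets $\rho$ groups, and let $p=\lceil\rho/d\rceil$. Then $\mathrm{val}\ge v/(16\beta)$, or*

$$\bar f(O_2)\le\lceil p/\beta\rceil\,\mathrm{val}+v/16 .$$

Appendix A proves the three lemmas. We now combine them.

*Proof of Theorem 4.1.* Since $d\le m\le T$, the number of cores is at most $\sum_{j\le d}\binom Tj\le(22m/d)^d$. With Lemma 4.2 this gives the memory bound. An element enters each $X_i$ at most once and is tested at most once against each core, which gives the time bound.

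Suppose that $\mathrm{val}<v/(16\beta)$. Lemma 4.3(a) then gives $C/T<v/(16\beta)$. Each of the $\rho$ groups meeting $O_2$ is heavy and survives, so $\rho v\le C$. Hence $\rho<m/(2\beta)$. Also $\rho\le k$.

By definition, $d\ge k/\beta^2$ or $d\ge m/\beta^3$. In both cases $\rho/d\le\beta^2$. Therefore $p\le2\beta^2$ and $\lceil p/\beta\rceil\le3\beta$. Lemmas 4.3(b) and 4.4 now give

$$v\le\bar f(O_1)+\bar f(O_2)\le\frac v{16}+\frac{3v}8+\frac{3v}{16}+\frac v{16}<v,$$

a contradiction. Thus $\mathrm{val}\ge v/(16\beta)>\mathrm{OPT}_E/(32\beta)$. The greedy guarantee finishes the proof, since $32/(1-1/e)<51$. $\square$

### 4.1 Algorithm without access to $\mathrm{OPT}_E$

Let $\Phi$ be the ratio between the largest and smallest nonzero values of single elements. The algorithm need not know $\Phi$.

**Theorem 4.5.** *There is a deterministic one-pass algorithm with factor $51\beta$ for all removals. It runs $O(\min\{m\log(2k),\ \log(2k\Phi)\})$ copies of Capped-T at any time.*

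Appendix B describes the algorithm and proves the theorem.

## 5 Lower Bounds

Our first lower bound matches Theorem 4.1 in both parameters.

**Theorem 5.1.** *Let $\lambda\ge2$ and $d,s\ge1$ be integers with $k\ge\lambda^2d$ and $m\ge12\lambda^3d$. Consider a randomized algorithm that makes at most $2^d/\lambda$ queries in the first stage and keeps at most $s$ elements. Its factor is at least $\lambda/5$, already on instances with $n\le12\lambda ks$.*

Suppose $s\le\mathrm{poly}(k,m)$ and the number of queries is $\mathrm{poly}(n)$. Then some $d=O(\log(2km))$ meets the query condition. The largest admissible $\lambda$ gives the factor

$$\Omega\big(\min\{(k/d)^{1/2},\ (m/d)^{1/3}\}\big).$$

Taking $\lambda=\lfloor5\alpha\rfloor+1$ and the largest admissible $d$ instead gives the exponential bound stated in the introduction.

With more groups, the obstacle is no longer computational. A good small summary need not exist.

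**Theorem 5.2.** *Let $\lambda\ge2$ and $d\ge1$ be integers with $k\ge\lambda^2d$ and $m\ge22\lambda^5d$. There is an instance on which every random summary of at most $2^d$ elements has factor at least $\lambda/5$.*

The last bound concerns unweighted coverage functions, where each element is a set of points and $f$ counts the points covered.

**Theorem 5.3.** *Let $a=2^{16}-1$, and let $r\ge1$ and $w>a$ be integers. Put $k=\binom wa^r$ and $m=(2w)^{ar}$. There is a coverage instance on which every random summary of at most $e^{rw/16}$ elements has factor at least $e^{r/32}/3$.*

For any constant $c$, choose $w>a$ with $e^{w/16}\ge(2w)^{2ac}$ and let $r$ grow. Then summaries of size $(km)^c$ have factor $m^{\Omega(1)}$, where the exponent depends on $c$. Fixing $r$ and letting $w$ grow shows that a constant factor $\alpha\ge2$ needs $\exp(m^{\Omega(1/\log\alpha)})$ elements.

**Proof sketch.** Theorems 5.1 and 5.2 share a construction. Put

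$$\rho=\lambda^2d,\qquad q=\lfloor k/\rho\rfloor,\qquad v=q\rho,$$

so that $k/2<v\le k$. The integers $t$ and $N$ are chosen in each proof.

Arrange $\rho t$ groups in $\rho$ rows of $t$. Each group consists of $q$ *cells*. A cell $c$ owns a separate copy $U_c$ of $[\lambda]^N$, in which every point has weight $\lambda^{1-N}$. Let $\mu$ denote total weight, so $\mu(U_c)=\lambda$.

The cell has $N$ elements. Element $(c,j)$ covers

$$A_{c,j}=\{\omega\in U_c:\omega_j=1\}.$$

Each of these sets has weight $1$, and two from the same cell intersect in weight $1/\lambda$. Write $A(Z)$ for the set of points covered by $Z$.

A *scenario* is a pair $\sigma=(R,j)$, where $R$ contains one group from each row and $j\in[N]$. Its removal $E_\sigma$ consists of all groups outside $R$. With $c$ ranging over the cells of $R$, define

$$O_\sigma=\{(c,j)\},\qquad F_\sigma=\bigcup_c\,(U_c\setminus A_{c,j}).$$

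The set $O_\sigma$ has $v$ elements. It covers weight $v$, all of it outside $F_\sigma$. Every other surviving element lies almost entirely inside $F_\sigma$. We will make $F_\sigma$ worth little, so that the summary needs elements of $O_\sigma$.

**Lemma 5.4.** *Suppose $f(Z)\le b+\mu(A(Z)\setminus F_\sigma)$ for all $Z$. Then every $Z\subseteq S\setminus E_\sigma$ with $|Z|\le k$ satisfies*

$$f(Z)\le b+2v/\lambda+|S\cap O_\sigma| .$$

*Proof.* An element of $O_\sigma$ covers weight $1$ outside $F_\sigma$. Any other surviving element covers weight $1/\lambda$ there. Finally, $k\le2v$. $\square$

For Theorem 5.1, we make one random $F_\sigma$ cheap and show that queries do not detect it (Appendix C). For Theorem 5.2, we make $2^d$ such sets cheap in a single known function (Appendix D). For Theorem 5.3, the low value comes from actual overlaps between sets (Appendix E).

## 6 Conclusion

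Removing $m$ groups is polynomially harder than removing $m$ elements. For polynomial size and polynomially many queries, the optimal factor is $\min\{\sqrt k,m^{1/3}\}$ up to logarithms, and one deterministic pass attains it. The good behavior observed in [1] under genre filtering therefore has no constant-factor guarantee at polynomial size, even for coverage objectives.

Two questions remain open. With unlimited computation, we have matched the dependence on $k$, but place the exponent of $m$ only between $1/5$ and $1/3$. For coverage functions, we have shown that the loss is polynomial but have not determined its exponent.

## A Detailed Proofs of Lemmas 4.2–4.4

Call an element's marginal gain at the moment it enters a set its *recorded gain* in that set. Every recorded gain is at least $\tau$. By submodularity, any subset of one set $X_i$ or $Y_Q$ has value at least the sum of its recorded gains in that set. The gains in $X_i$ telescope, so

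$$\sum_g c_g=\sum_{i=1}^T\bar f(X_i)\le Tv. \tag{1}$$

*Proof of Lemma 4.2.* A credit increases only while it is below $v$, and by at most $v$ at a time. So it stays below $2v$. By (1), at most $T$ credits reach $v$.

Inserting $e$ into $X_i$ lowers $\Delta(e)$ by exactly the credit earned. Suppose $e$ enters the shared part without making its group heavy. Then $\Delta(e)$ falls from at least $2T\tau$ to below $T\tau$, so $e$ earns more than $T\tau$. By (1), there are at most $v/\tau=16k$ such elements. At most $T$ further elements make a group heavy. $\square$

*Proof of Lemma 4.3.* (a) In some $X_i$, the recorded gains of the surviving elements sum to at least $C/T$. If there are at most $k$ such elements, they form a solution of value at least $C/T$. Otherwise any $k$ of them have value at least $k\tau=v/16$.

(b) An element $e\in O_1$ was not forwarded, so its group was not heavy after $e$ was processed. At that time $\Delta(e)<2T\tau$. This remains true as the sets grow. For every $i$,

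$$\bar f(O_1)\le\bar f(X_i)+\sum_{e\in O_1}\bar f(e\mid X_i).$$

The removed groups have total credit at most $2mv$. Averaging over $i$ and using (1) gives

$$\bar f(O_1)\le\frac{C+2mv}{T}+2k\tau=\frac CT+\frac v4+\frac v8. \qquad\square$$

*Proof of Lemma 4.4.* The $\rho$ groups meeting $O_2$ are heavy and survive. Partition them into sets $Q_1,\dots,Q_p$ of at most $d$ groups each. The cores $Y_{Q_\ell}$ lie in $S\setminus E$. If one of them has $\kappa$ elements, then $\mathrm{val}\ge\kappa\tau\ge v/(16\beta)$, because $\kappa\le k$.

Otherwise, let $Y=\bigcup_\ell Y_{Q_\ell}$. Take $e\in O_2$ with its group in $Q_\ell$, and let $H$ be the set of heavy groups when $e$ was forwarded. The element was offered to $Y_{Q_\ell\cap H}$. By the copying rule, the content of that core just after the offer is a subset of the final $Y_{Q_\ell}$. So the core was not full, and $e$ either entered it or had gain below $\tau$. In both cases $\bar f(e\mid Y)<\tau$. Hence

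$$\bar f(O_2)\le\bar f(Y)+k\tau=\bar f(Y)+v/16 .$$

Finally, $|Y|\le p(\kappa-1)\le pk/\beta$. So $Y$ splits into at most $\lceil p/\beta\rceil$ sets of size at most $k$, and $\bar f(Y)\le\lceil p/\beta\rceil\,\mathrm{val}$. $\square$

## B Detailed Proof of Theorem 4.5

Keep a list of at most $m+1$ distinct groups, each with a number $\eta_g$. When $e$ arrives in group $g$, update the list as follows.

- If $g$ is listed, set $\eta_g\leftarrow\max\{\eta_g,f(\{e\})\}$.
- Otherwise, add $g$ with $\eta_g=f(\{e\})$. If the list now has $m+2$ entries, drop one with the smallest number.

Call $v\in\{2^i:i\in\mathbb Z\}$ *live* if $\eta_g/2<v\le16k\eta_g$ for some listed $g$. After updating the list, start a copy of Capped-T for each newly live guess and discard the copies whose guesses are no longer live. Then pass $e$ to all copies. The final summary is the union of their summaries.

Each listed group makes $O(\log(2k))$ guesses live. All live guesses lie within a factor $32k\Phi$ of each other. This gives the bound on the number of copies.

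Fix $E$ with $\mathrm{OPT}_E>0$, and let $v$ be the power of two with $v\le\mathrm{OPT}_E<2v$. Put $\tau=v/(16k)$. Some surviving element has value at least $v/k\ge\tau$. Let $e_0$ be the first surviving element with value at least $\tau$.

From the arrival of $e_0$ onward, the list always contains a surviving group $g$ with $\eta_g\ge\tau$. Indeed, such a group is dropped only if $m+1$ other entries have numbers at least as large, and one of those survives. Since $\eta_g$ is the value of a surviving element, $\eta_g\le\mathrm{OPT}_E<2v$. Thus $v$ is live from then on.

The copy for $v$ therefore sees every surviving element of value at least $\tau$. An element of $O$ that it misses has $\Delta(e)<T\tau$, so we place it in $O_1$. The proof of Theorem 4.1 then applies unchanged, and the other summaries can only increase $\mathrm{val}$. $\square$

## C Detailed Proof of Theorem 5.1

Use the construction of Section 5 with

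$$t=12\lambda,\qquad N=s,\qquad b=v/\lambda=q\lambda d.$$

It has $vtN\le12\lambda ks$ elements. Each $E_\sigma$ consists of fewer than $\rho t=12\lambda^3d\le m$ groups. Define

$$f_0(Z)=\min\{v,\ \mu(A(Z))\},$$

$$f_\sigma(Z)=\min\Big\{v,\ \mu(A(Z)\setminus F_\sigma)+\min\{b,\ \mu(A(Z)\cap F_\sigma)\}\Big\}.$$

These functions are built from weighted coverage functions by sums and truncations, so they are normalized, monotone and submodular. Since $f_\sigma(O_\sigma)=v$, the optimum of $f_\sigma$ after removing $E_\sigma$ is $v$. Choose $\sigma=(R,j)$ uniformly at random.

**Claim.** *For every fixed $Z$, $\Pr[f_\sigma(Z)\ne f_0(Z)]\le2^{-d}$.*

If $\mu(A(Z))<v$, put $Z'=Z$. Otherwise let $Z'$ be a minimal subset of $Z$ with $\mu(A(Z'))\ge v$. In both cases $\mu(A(Z'))\le2v$.

Let $W$ be the weight of $A(Z')$ inside the cells of $R$. The variable $W/(q\lambda)$ is a sum of independent variables in $[0,1]$, one per row. Its mean is at most $2v/(tq\lambda)=d/6$. The Chernoff bound gives

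$$\Pr[W>b]=\Pr[W/(q\lambda)>d]\le(e/6)^d\le2^{-d}.$$

If $W\le b$, the inner truncation is inactive on $Z'$, so $f_\sigma(Z')=f_0(Z')$. If also $Z'\neq Z$, both values equal $v$, and monotonicity gives $f_\sigma(Z)=f_0(Z)=v$. This proves the claim.

Fix the algorithm's random bits and run its first stage on $f_0$. The queries and the resulting summary $S_0$ do not depend on $\sigma$. By the claim and a union bound, the run on $f_\sigma$ is identical with probability at least $1-1/\lambda$.

An element belongs to $O_\sigma$ only if its index is $j$. Hence

$$\mathbb E\,|S_0\cap O_\sigma|\le s/N=1\le v/\lambda .$$

Apply Lemma 5.4 when the runs agree, and use $f_\sigma\le v$ otherwise. The expected output value is at most

$$b+\frac{2v}\lambda+\frac v\lambda+\frac v\lambda=\frac{5v}\lambda .$$

Averaging over the random bits, some fixed $\sigma$ satisfies the same bound. The function $f_\sigma$ and the removal $E_\sigma$ prove the theorem. $\square$

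## D Detailed Proof of Theorem 5.2

Use the construction of Section 5 with

$$t=22\lambda^3,\qquad N=2^d,\qquad b=2v/\lambda .$$

Each removal has fewer than $\rho t=22\lambda^5d\le m$ groups. We choose scenarios $\sigma_j=(R_j,j)$ for $j\in[N]$, and abbreviate their sets by $F_j$, $O_j$ and $E_j$.

**Choosing the scenarios.** For $J\subseteq[N]$, define the overlap

$$\mathrm{ov}(J)=\sum_{j\in J}|R_j|-\Big|\bigcup_{j\in J}R_j\Big| .$$

We need

$$\mathrm{ov}(J)\le d|J|\qquad\text{whenever }|J|\le2\lambda. \tag{2}$$

Choose the $R_j$ independently and uniformly. For a fixed $J$ of size $\ell\le2\lambda$, reveal its $\ell\rho$ choices of groups one at a time. The overlap counts the choices that repeat an earlier one. Given the past, each choice does so with probability at most $2\lambda/t$. So (2) fails for $J$ with probability at most

$$\binom{\ell\rho}{d\ell}\Big(\frac{2\lambda}t\Big)^{d\ell}\le\Big(\frac{2e\lambda^3}{t}\Big)^{d\ell}\le4^{-d\ell}.$$

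It cannot fail for $\ell\le1$. Since $\sum_{\ell\ge2}N^\ell4^{-d\ell}\le1/2$, some choice satisfies (2). Fix one.

**The function.** Let $F(J)=\bigcup_{j\in J}F_j$, and define

$$G(Z,J)=\mu\big(A(Z)\cup F(J)\big)-\sum_{j\in J}\big(\mu(F_j)-b\big),$$

$$f(Z)=\min\Big\{v,\ \min_{|J|\le\lambda}G(Z,J)\Big\}.$$

Note that $G(Z,J)=G(\emptyset,J)+\mu(A(Z)\setminus F(J))$. The cells of one group have total weight $q\lambda$, so

$$\sum_{j\in J}\mu(F_j)-\mu(F(J))\le q\lambda\,\mathrm{ov}(J).$$

Using (2) and $q\lambda d=v/\lambda$, we obtain

$$G(\emptyset,J)\ge b|J|-q\lambda d|J|=|J|\,v/\lambda\qquad\text{whenever }|J|\le2\lambda. \tag{3}$$

Thus $f$ is nonnegative, normalized and monotone. Moreover, $G(Z,J)\ge f(Z)$ whenever $|J|\le2\lambda$. This holds by definition for $|J|\le\lambda$, and by (3) for larger $J$.

**Submodularity.** On the disjoint union of $V$ and $[N]$, the function $G$ is a weighted coverage function minus a modular function. So it is submodular. Suppose $f(Z)$ and $f(Z')$ are both less than $v$, with minimizers $J$ and $J'$. Then

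$$f(Z)+f(Z')\ge G(Z\cup Z',J\cup J')+G(Z\cap Z',J\cap J')\ge f(Z\cup Z')+f(Z\cap Z').$$

If instead, say, $f(Z)=v$, the same conclusion follows from $f(Z\cup Z')\le v$ and $f(Z\cap Z')\le f(Z')$.

**The optimum.** We show that $f(O_j)=v$. Clearly $G(O_j,\emptyset)=v$. Let $1\le|J|\le\lambda$. The set $A(O_j)$ avoids $F_j$ and has weight $q$ in each group of $R_j$. At most $\mathrm{ov}(J\cup\{j\})\le2d|J|$ of these groups belong to some $R_i$ with $i\in J\setminus\{j\}$. By (3) and $\lambda\ge2$,

$$G(O_j,J)\ge q\lambda d|J|+v-2qd|J|\ge v .$$

Hence $\mathrm{OPT}_{E_j}=v$ for every $j$.

**The summary.** We have $f(Z)\le G(Z,\{j\})=b+\mu(A(Z)\setminus F_j)$, so Lemma 5.4 applies to every scenario $\sigma_j$. The sets $O_j$ are disjoint. For $|S|\le N$ and uniform $j$, this gives $\mathbb E\,|S\cap O_j|\le1\le v/\lambda$. The expected best value after removing $E_j$ is therefore at most

$$b+2v/\lambda+v/\lambda=5v/\lambda .$$

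For a random summary, averaging gives one fixed $j$ with the same bound. $\square$

## E Detailed Proof of Theorem 5.3

Consider strings of $rw$ bits, divided into $r$ blocks of length $w$. The instance is defined as follows.

- A *group* is a partial assignment that fixes exactly $a$ bits in each block.
- A *point* is a partial assignment that fixes exactly $a+1$ bits in each block.
- Group $g$ has an element $(g,y)$ for every string $y$ that agrees with $g$. This element covers the points obtained from $g$ by fixing one more bit in each block, to the value *opposite* to $y$.

There are at most $(2w)^{ar}=m$ groups, and every element covers $(w-a)^r$ points. Choose a uniformly random string $z$, and remove all groups that disagree with it. Exactly $k$ groups survive. Put

$$v=k(w-a)^r=\Big((a+1)\binom w{a+1}\Big)^r .$$

**The optimum.** A point covered by $(g,z)$ disagrees with $z$ in exactly one bit per block, and erasing those bits recovers $g$. So the $k$ elements $(g,z)$ cover disjoint sets, and the optimum after the removal is $v$.

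**Few points are popular.** A point covered by a surviving element disagrees with $z$ in at most one bit per block. Among points with this property, call a block *clean* if it has no disagreement, and call a point *popular* if it has at least $r/8$ clean blocks. The number of such points with a prescribed set of exactly $j$ clean blocks is

$$\binom w{a+1}^j\Big((a+1)\binom w{a+1}\Big)^{r-j}=\frac v{(a+1)^j}.$$

Hence there are at most $2^r\cdot2^{-16r/8}\,v=2^{-r}v$ popular points.

**Stored elements cover mostly popular points.** Let $(g,y)$ survive, and suppose $y$ and $z$ differ in at least $rw/4$ bits. All these bits lie outside those fixed by $g$. Choose a uniform point covered by $(g,y)$. Its added bits are chosen independently across blocks, and a block is clean exactly when $y$ and $z$ differ at its added bit. The expected number of clean blocks is therefore at least $r/4$. By Hoeffding's inequality, at most an $e^{-r/32}$ fraction of the points covered by $(g,y)$ are not popular.

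Now fix a summary of at most $e^{rw/16}$ elements. Again by Hoeffding's inequality, a fixed $y$ differs from $z$ in fewer than $rw/4$ bits with probability at most $e^{-rw/8}$. So, except with probability $e^{-rw/16}\le e^{-r/32}$, the previous paragraph applies to every surviving stored element. In that case any $k$ of them cover at most $2^{-r}v+e^{-r/32}v$ points. In the remaining case they cover at most $v$.

The expected best value is thus at most $3e^{-r/32}v$. For a random summary, averaging gives one fixed $z$ with the same bound. $\square$
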